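# Strong subdifferentiability of spaces of polynomials: the exact geometric conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for arbitrary Banach spaces $X$ and $Y$, when the space of weakly sequentially continuous $N$-homogeneous polynomials from $X$ to $Y$ is strongly subdifferentiable. We do the same for $\mathcal P(^NX,Y)$ when $X$ has the compact approximation property. In particular, uniform convexity can be removed from a theorem of Dantas, Jung, Mazzitelli and Rodríguez, as they asked. Their Kadec–Klee hypothesis is necessary for real polynomials of degree at least two, but not for multilinear forms. For complex polynomials it gives way to a strict hierarchy of weaker conditions. Finally, we construct a reflexive Kadec–Klee space $X$ for which $\mathcal P(^2X)$ and $(X\widehat\otimes_\pi X)^*$ are strongly subdifferentiable while the quadratic and bilinear properties $\mathbf L_{o,o}$ fail. Hence the approximation hypothesis cannot be dropped.

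## 1. Introduction

Strong subdifferentiability (SSD) of a dual norm says that a point where a functional almost attains its norm is close to one where it does. The same requirement for polynomials or multilinear mappings is called property $\mathbf L_{o,o}$. Since these mappings are functionals on tensor products, one wants to know how the two properties are related, and what they demand of the underlying spaces.

Dantas, Jung, Mazzitelli and Rodríguez [4, Theorem A] considered a reflexive space $X$ with the compact approximation property (CAP) and the sequential Kadec–Klee property, and a uniformly convex space $Y$. They proved that SSD of $\mathcal P(^NX,Y^*)$ is then equivalent to its reflexivity, to weak sequential continuity of its elements, and to the polynomial $\mathbf L_{o,o}$. Their multilinear version [4, Theorem B] assumes in addition Schauder bases.

Earlier, Dantas and Rueda Zoca [6] showed that SSD of $X^*$ gives $\mathbf L_{o,o}$ for compact operators. They also treated bilinear forms when one factor is strictly convex or Kadec–Klee and one has the approximation property. Later work concerns SSD of the preduals [5, 17], SSD at individual operators [18], and sufficient conditions for injective tensor products [20].

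Here we replace the geometric hypotheses of [4] by necessary and sufficient conditions (Section 3), and show that the one remaining hypothesis is needed (Section 4).

## 2. Preliminary material and main results

Spaces are nonzero, over $\mathbb K=\mathbb R$ or $\mathbb C$, and $\mathbb T$ is the set of unimodular scalars. We abbreviate "weakly sequentially continuous" to wsc. The Kadec–Klee property (KK) always means the sequential one. Spaces of polynomials and multilinear mappings carry the supremum norm, and $\delta_x$ is evaluation at $x$. The map $x\mapsto\delta_x$ is Lipschitz on bounded sets.

### 2.1. Strong subdifferentiability

For $u\in S_E$ let $D(u)=\{\varphi\in B_{E^*}:\varphi(u)=1\}$. The norm is *SSD at $u$* if
$$\lim_{t\to0^+}\frac{\|u+th\|-1}{t}=\tau(u,h):=\max_{\varphi\in D(u)}\operatorname{Re}\varphi(h)$$
holds uniformly for $h\in B_E$. The space is SSD if this is so for all $u\in S_E$. The property passes to closed subspaces.

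We use two results of Franchetti and Payá [9, Theorems 1.2 and 3.3]. First, the norm is SSD at $u$ if and only if $\operatorname{dist}(\varphi_n,D(u))\to0$ whenever $\varphi_n\in B_{E^*}$ and $\varphi_n(u)\to1$. Second, an SSD dual space is reflexive.

### 2.2. Motivation and tools

The pair $(X,Y)$ has the *$N$-homogeneous polynomial $\mathbf L_{o,o}$* if, for each norm-one $P\in\mathcal P(^NX,Y)$,
$$x_n\in S_X,\ \|P(x_n)\|\to1\quad\Longrightarrow\quad\operatorname{dist}\big(x_n,\{x\in S_X:\|P(x)\|=1\}\big)\to0.$$
The multilinear property is defined likewise on the product of the spheres.

Two questions from [4] guide this paper. Can uniform convexity of $Y$ be relaxed to SSD of $Y^*$? And (question Q2 there) is SSD of $(X_1\widehat\otimes_\pi X_2)^*$ equivalent to the bilinear $\mathbf L_{o,o}$? The following notion is our main tool.

**Definition 2.1.** For $x\in S_X$ put
$$D_k(x)=\{P\in\mathcal P_{wsc}(^kX):\|P\|=P(x)=1\},$$
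$$F_N(x)=\{z\in B_X:P(z)=1\text{ for all }P\in D_1(x)\cup\dots\cup D_N(x)\}.$$
We say that $X$ has *property $\mathrm{KK}_N$* if $\operatorname{dist}(x_n,F_N(x))\to0$ whenever $(x_n)\subset B_X$ converges weakly to $x\in S_X$.

Clearly $\mathrm{KK}\Rightarrow\mathrm{KK}_{N+1}\Rightarrow\mathrm{KK}_N$.

### 2.3. Main results

**Theorem A.** *Let $N\in\mathbb N$ and let $X,Y$ be arbitrary Banach spaces. The following are equivalent.*

- (a₀) *$\mathcal P_{wsc}(^NX,Y)$ is SSD.*
- (b₀) *$Y$ is SSD and $(X,Y)$ has the $N$-homogeneous polynomial $\mathbf L_{o,o}$ for wsc polynomials.*
- (c₀) *$Y$ is SSD, and $X$ is reflexive and has $\mathrm{KK}_N$.*

*If $X$ has the CAP, the following are equivalent.*

- (a) *$\mathcal P(^NX,Y)$ is SSD.*
- (b) *$Y$ is SSD and $(X,Y)$ has the $N$-homogeneous polynomial $\mathbf L_{o,o}$.*
- (c) *Condition* (c₀) *holds and $\mathcal P(^NX,Y)=\mathcal P_{wsc}(^NX,Y)$.*

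*If moreover $Y$ is a dual space, these three are equivalent to*

- (d) *Condition* (c₀) *holds and $\mathcal P(^NX,Y)$ is reflexive.*

**Corollary A.**

1. *In* [4, Theorem A], *uniform convexity of $Y$ can be replaced by SSD of $Y^*$.*
2. *Let $\mathbb K=\mathbb R$ and $N\ge2$. If $\mathcal P(^NX,Y)$ is SSD, then $X$ has KK. If $X$ has the CAP, then $\mathcal P(^NX,Y^*)$ is SSD if and only if it is reflexive, $X$ has KK and $Y^*$ is SSD.*
3. *The space $\mathcal K(X,Y)$ of compact operators is SSD if and only if $X^*$ and $Y$ are SSD.*

Multilinear forms need no Kadec–Klee assumption.

**Theorem B.** *Let $X_1,\dots,X_N$ be Banach spaces, the first $N-1$ of which have the CAP. The following are equivalent.*

- (a) *$\mathcal L(X_1\times\dots\times X_N)$ is SSD.*
- (b) *$\mathcal L(X_1\times\dots\times X_N)$ is reflexive and every $X_i^*$ is SSD.*
- (c) *Every form in $\mathcal L(X_1\times\dots\times X_N)$ is wsc and every $X_i^*$ is SSD.*
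- (d) *$(X_1\times\dots\times X_N,\mathbb K)$ has the multilinear $\mathbf L_{o,o}$.*

For complex polynomials the geometric condition really depends on the degree. Recall that for $N<p$ the space $\mathcal P(^N\ell_p)$ is reflexive and consists of wsc polynomials (see [4]).

**Theorem C.** *Let $m\in\mathbb N$ and $m<p<\infty$. There is a complex space $X$, isomorphic to $\ell_p$, which has $\mathrm{KK}_m$ and fails $\mathrm{KK}_{m+1}$. Consequently $\mathcal P(^NX)$ is SSD if and only if $N\le m$.*

Theorem B answers Q2 affirmatively when one factor has the CAP. In general the answer is negative.

**Theorem D.** *Over either field there is a separable reflexive space $X$ with KK such that:*

1. *$\mathcal P(^2X)$ and $\mathcal L(X\times X)=\mathcal L(X,X^*)$ are SSD;*
2. *$\mathbf L_{o,o}$ fails for scalar $2$-homogeneous polynomials on $X$, for bilinear forms on $X\times X$, and for operators from $X$ to $X^*$;*
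3. *$\mathcal P(^2X)\ne\mathcal P_{wsc}(^2X)$.*

Thus the CAP cannot be deleted from Theorems A and B, nor from [4, Theorem A]. We make no corresponding claim for scalar polynomials of a fixed degree $N\ge3$.

## 3. On the strong subdifferentiability of $\mathcal P(^NX,Y)$ and $\mathcal L(X_1\times\dots\times X_N)$

### 3.1. The tools

The first lemma abstracts the argument for (e)$\Rightarrow$(a) in [4].

**Lemma 3.1.** *Let $G\subset B_{E^*}$ satisfy $\|h\|=\sup_{g\in G}|g(h)|$ for all $h\in E$, and let $u\in S_E$. Suppose that $\liminf\operatorname{dist}(g_n,\mathbb TD(u))=0$ whenever $g_n\in G$ and $|g_n(u)|\to1$. Then the norm is SSD at $u$.*

*Proof.* We may assume $G=\mathbb TG$. If $g_n(u)\to1$ and $\operatorname{dist}(g_n,\lambda_nD(u))\to0$, then $\lambda_n\to1$. So for $\varepsilon>0$ there is $\delta>0$ such that $\operatorname{dist}(g,D(u))<\varepsilon$ whenever $g\in G$ and $\operatorname{Re}g(u)>1-\delta$.

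Let $h\in B_E$ and $0<t<\delta/2$. These $g$ satisfy $\operatorname{Re}g(u+th)\le1+t(\tau(u,h)+\varepsilon)$, and the remaining ones satisfy $\operatorname{Re}g(u+th)\le1-t$. Hence $\|u+th\|\le1+t(\tau(u,h)+\varepsilon)$. ∎

**Lemma 3.2.** *Let $E$ be SSD and let $\varphi_n\to\varphi$ weak\* in $B_{E^*}$. Put*
$$\mathcal F=\{\psi\in B_{E^*}:\psi(u)=1\text{ whenever }u\in S_E\text{ and }\varphi(u)=1\}.$$
*Then $\operatorname{dist}(\varphi_n,\mathcal F)\to0$.*

*Proof.* Otherwise we may assume that every ball $\varphi_n+\varepsilon B_{E^*}$ misses $\mathcal F$. By weak\* compactness it misses a finite intersection of sets $D(u)$ with $\varphi(u)=1$. This intersection is $D(u_n)$, where $u_n$ is the average of those $u$. For $u=\sum2^{-n}u_n$ we have $\varphi(u)=\|u\|=1$ and $D(u)=\bigcap D(u_n)$. Thus $\varphi_n(u)\to1$ and $\operatorname{dist}(\varphi_n,D(u))\ge\varepsilon$, contradicting SSD. ∎

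**Lemma 3.3.** *The set $F_N(x)$ is closed and convex. If $\mathbb K=\mathbb R$ and $N\ge2$, then $F_N(x)=\{x\}$, so $\mathrm{KK}_N$ coincides with KK.*

*Proof.* Closedness is clear. Fix $f\in D_1(x)$, $\lambda\in[0,1]$, $z,z'\in F_N(x)$ and $P\in D_k(x)$ with $k\le N$. For $y\in B_X$ consider the contraction
$$A_yw=(1-\lambda)f(w)y+\lambda w.$$
Since $A_xx=x$, we have $P\circ A_x\in D_k(x)$. Evaluating at $z$, for every $\lambda$, shows that $P=1$ on the segment $[x,z]$. Therefore $P\circ A_z\in D_k(x)$, and evaluating at $z'$ gives $P((1-\lambda)z+\lambda z')=1$.

In the real case $f^2-g^2\in D_2(x)$ for every $g\in B_{X^*}$ with $g(x)=0$. So each $z\in F_2(x)$ lies in $\mathbb Rx$ and satisfies $f(z)=1$. ∎

**Proposition 3.4.** *If $\mathcal E=\mathcal P_{wsc}(^NX)$ is SSD, then $X$ is reflexive and has $\mathrm{KK}_N$.*

*Proof.* For $f\in S_{X^*}$ we have, uniformly in $g\in B_{X^*}$,
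$$N(\|f+tg\|-1)=\|(f+tg)^N\|-1+O(t^2)=\|f^N+Ntf^{N-1}g\|-1+O(t^2).$$
Hence $X^*$ is SSD and $X$ is reflexive. By the Eberlein–Šmulian theorem, the members of $\mathcal E$ are weakly continuous on $B_X$. So $\{\lambda\delta_z:\lambda\in\mathbb T,\ z\in B_X\}$ is weak\* compact and norming. By Milman's theorem it contains the extreme points of $B_{\mathcal E^*}$.

Let $(x_n)\subset B_X$ converge weakly to $x\in S_X$, and fix $f\in D_1(x)$. By Lemma 3.2, $\operatorname{dist}(\delta_{x_n},\mathcal F)\to0$, where
$$\mathcal F=\{\psi\in B_{\mathcal E^*}:\psi=1\text{ on }D_N(x)\}$$
is a weak\* compact face. An extreme point of $\mathcal F$ has the form $\lambda\delta_z$ with $\lambda f(z)^N=1$, so it equals $\delta_{z'}$ for $z'=z/f(z)$. Since $f(z')=1$ and $f^{N-k}D_k(x)\subset D_N(x)$, we get $z'\in F_N(x)$.

Let $R:\mathcal E^*\to X$ be the adjoint of $g\mapsto f^{N-1}g$, so that $R\delta_z=f(z)^{N-1}z$. It is weak\*-to-weak continuous and sends the extreme points of $\mathcal F$ into $F_N(x)$. The Krein–Milman theorem and Lemma 3.3 give $R(\mathcal F)\subset F_N(x)$. Therefore $\operatorname{dist}(f(x_n)^{N-1}x_n,F_N(x))\to0$, and $f(x_n)\to1$. ∎

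The reflexive case of the next lemma is due to Mujica [16]. For the norm-attaining case see [3, 10]. The use of Simons' inequality with SSD norms follows Godefroy [11].

**Lemma 3.5.** *Let $X$ be reflexive with the CAP. Suppose that $\mathcal E=\mathcal P(^NX,Y)$ is reflexive, or is SSD, or consists of norm-attaining polynomials. Then every $P\in\mathcal E$ is wsc.*

*Proof.* A given weakly convergent sequence lies in the separable range of a norm-one projection $\Pi$ on $X$ [15]. This range is reflexive with the CAP, so by [1] its identity is the pointwise limit of compact contractions $K_m$. The polynomials $P\circ K_m\Pi$ are wsc, and $Q_m=P\circ\Pi-P\circ K_m\Pi$ is bounded and pointwise null. By Mazur's theorem it suffices to show that $(Q_m)$ is weakly null. This is clear if $\mathcal E$ is reflexive.

In the other two cases let $G=\{y^*\circ\delta_x:x\in B_X,\ y^*\in B_{Y^*}\}$. For each $\varepsilon>0$, every element of $\mathcal E$ is normed by a member of $B_\varepsilon=\{\varphi\in B_{\mathcal E^*}:\operatorname{dist}(\varphi,G)<\varepsilon\}$. For such a set, Simons' theorem [19] says that $\limsup_m\operatorname{Re}\varphi(Q_m)$ has the same supremum over $B_{\mathcal E^*}$ as over $B_\varepsilon$. The latter is at most $2\varepsilon\|P\|$. ∎

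### 3.2. Proofs of Theorem A and Theorem B

*Proof of Theorem A.* Both $Y$ and $\mathcal P_{wsc}(^NX)$ embed isometrically in $\mathcal P_{wsc}(^NX,Y)$, so (a₀) implies (c₀) by Proposition 3.4. Condition (b₀) gives $\mathbf L_{o,o}$ for scalar wsc polynomials. By Lemma 3.1, $\mathcal P_{wsc}(^NX)$ is then SSD, and (c₀) follows again.

Assume (c₀). Let $P$ be wsc of norm one, and let $x_n\in B_X$ and $y_n^*\in B_{Y^*}$ satisfy $y_n^*(P(x_n))\to1$. Along a subsequence, $x_n\to x$ weakly. Then $y_n^*(P(x))\to1$ and $\|x\|=\|P(x)\|=1$. Choose
$$z_n^*\in D(P(x)),\quad z_n\in F_N(x),\qquad\|z_n^*-y_n^*\|+\|z_n-x_n\|\to0.$$
Since $z_n^*\circ P\in D_N(x)$, we have $z_n^*(P(z_n))=1$. This proves (b₀). Lemma 3.1, applied to the functionals $y^*\circ\delta_x$, gives (a₀).

Now let $X$ have the CAP. By the first part, (c) implies (a) and (b), and each of (a) and (b) implies (c₀). Under (b) every polynomial attains its norm. So Lemma 3.5 shows that each of (a), (b) and (d) implies (c). If $Y$ is a dual space then so is $\mathcal P(^NX,Y)$, and hence (a) implies (d). ∎

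*Proof of Corollary A.* Item 1 follows from $\mathrm{KK}\Rightarrow\mathrm{KK}_N$, and item 2 from Lemma 3.3. Theorem A with $N=1$ and scalar range says that
$$X^*\text{ is SSD}\iff X\text{ is reflexive and has }\mathrm{KK}_1.\tag{3.1}$$
Item 3 follows, because $X^*$ and $Y$ embed isometrically in $\mathcal K(X,Y)$, and compact and wsc operators coincide on reflexive spaces. ∎

*Proof of Theorem B.* The space of forms is a dual space containing each $X_i^*$ isometrically, so (a) implies (b). For (b)$\Rightarrow$(c), repeat the reflexive case of Lemma 3.5 with compact operators inserted in the first $N-1$ variables. Lemma 3.1 gives (d)$\Rightarrow$(a).

Assume (c). Let $\|A\|=1$ and $A(x_n^1,\dots,x_n^N)\to1$ with $x_n^i\in S_{X_i}$. Along a subsequence $x_n^i\to x^i$ weakly, and $A(x^1,\dots,x^N)=1$. By (3.1) there are $z_n^i\in F_1(x^i)$ with $\|z_n^i-x_n^i\|\to0$.

If $A(z_n^1,\dots,z_n^{i-1},x^i,\dots,x^N)=1$, then freezing all variables but the $i$th gives a member of $D_1(x^i)$. So $x^i$ can be replaced by $z_n^i$. By induction $A(z_n^1,\dots,z_n^N)=1$, which proves (d). ∎

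**Example 3.6.** Let $2\le N<p<\infty$ and $X=\mathbb K\oplus_\infty\ell_p$. This space fails KK, but only at points $(t,v)$ with $|t|=1>\|v\|$. At such a point $F_1(t,v)=\{t\}\times B_{\ell_p}$. Over $\mathbb C$ the same holds for $F_N$, by the maximum principle. Hence the space of $N$-linear forms on $X$ is SSD over both fields, whereas $\mathcal P(^NX)$ is SSD over $\mathbb C$ but not over $\mathbb R$.

### 3.3. The proof of Theorem C

For $x=(t,v)\in\mathbb C\oplus\ell_p$ define
$$\rho(x)=\inf_{a\in\ell_1}\Big(\Big|t-\sum_ka_k\Big|+\|a\|_1+\|v-a\|_p\Big),$$
$$\|x\|=\int_0^1\max\Big\{|t|,\ (1-s)\rho(x)+\frac s2\|v\|_p\Big\}\,ms^{m-1}\,ds.$$
These are equivalent norms, since $\max\{|t|,\|v\|_p\}\le\rho(x)\le|t|+\|v\|_p$ and $\rho(x)/(m+1)\le\|x\|\le\rho(x)$. Let $X$ carry the norm $\|\cdot\|$.

Write $\rho(1,v)=1+r$. The maximum in the integral is $1+(r-sb)_+$ for some $b\in[1/2,1+r]$, so
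$$\frac{r^{m+1}}{(m+1)(1+r)^m}\le\|(1,v)\|-1\le2^mr^{m+1}.\tag{3.2}$$
For $r'>r$, the definition of $\rho$ gives $a$ with
$$\|a\|_1<1+r',\qquad\sum_k(|a_k|-\operatorname{Re}a_k)+\|v-a\|_p<r'.$$
By Cauchy–Schwarz, $\|a-|a|\|_1\le\sqrt{2r'(1+r')}$. The set $\Sigma=\{(1,w):\rho(1,w)=1\}\subset S_X$ contains $(1,w)$ whenever $w\ge0$ and $\|w\|_1\le1$. Consequently
$$\operatorname{dist}((1,v),\Sigma)\to0\ \text{ as }r\to0,\qquad|v_k|-\operatorname{Re}v_k\le2r.\tag{3.3}$$

*The space has $\mathrm{KK}_m$.* Let $x_n=(t_n,v_n)\in B_X$ converge weakly to $x=(t,v)\in S_X$. Suppose first that $\rho(x)>|t|$. If $\limsup\|v_n\|_p>\|v\|_p$, then weak lower semicontinuity of $\rho$, together with a strict gain in the integrand for small $s$, gives $\limsup\|x_n\|>1$. Thus $\|v_n\|_p\to\|v\|_p$, and $x_n\to x$ in norm.

Otherwise $\rho(x)=|t|=1$, and after a rotation $x\in\Sigma$. Applying (3.2) and (3.3) to $x_n/t_n$ gives $\operatorname{dist}(x_n,\Sigma)\to0$. Let $P\in D_k(x)$ with $k\le m$, and let $w\in\ell_p$. By (3.2),
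$$|P(x+\lambda(0,w))|\le1+O(|\lambda|^{m+1}).$$
A nonconstant polynomial in $\lambda\in\mathbb C$ of degree at most $m$, with value $1$ at $0$, violates this bound: choose the argument of $\lambda$ to make its lowest nonconstant term positive. So $P(1,\cdot)\equiv1$, and $\Sigma\subset F_m(x)$.

*The space fails $\mathrm{KK}_N$ for $N=m+1$.* We claim that $t^N-\varepsilon v_k^N\in D_N((1,0))$ for small $\varepsilon>0$. It suffices to check that $|1-\varepsilon v_k^N|\le\|(1,v)\|^N$ for all $v$.

- If $r\ge1$, this follows from $\|(1,v)\|\ge1+(N2^m)^{-1}$ and $|v_k|\le N\|(1,v)\|$.
- If $r\le1$ and $|\arg v_k|\le\pi/(3N)$, then $|v_k|\le2$, and $|1-\varepsilon v_k^N|\le1$ for $\varepsilon\le2^{-N}$.
- In the remaining case (3.3) gives $|v_k|\le C_Nr$, and the lower bound in (3.2) applies.

Thus $F_N((1,0))=\{(1,0)\}$. But the unit vectors $(1,e_k)$ converge to $(1,0)$ weakly and not in norm. The last assertion of the theorem follows from Theorem A. ∎

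## 4. On strong subdifferentiability without the compact approximation property

We first build an auxiliary space $E$ on which every bilinear form is a multiple of a fixed form plus a wsc one. We then renorm it so as to control exactly where this form attains its norm.

The telescoping traces and random signs come from Enflo [8] and Davie [2]. The outer sum is in the spirit of [7], and imposing relations at widely separated scales is in the spirit of [12]. The averaging over signs is the usual proof of Pitt's theorem (see [13]).

### 4.1. The tools

For $m\ge1$ take disjoint sets $I_m$ with $|I_m|=8^m$, and disjoint copies $G_m$ of $\mathbb F_2\times\mathbb F_2^{7m}$. Split $G_m=G_m^0\cup G_m^1$ according to the first coordinate.

**Lemma 4.1.** *There are $m_0\ge2$ and signs $\varepsilon_{j\alpha}$, for $j\in G_m$ and $\alpha\in I_m\cup I_{m+1}$, such that for all $m\ge m_0$:*

1. *$\sum_{j\in G_m^\iota}\varepsilon_{j\alpha}\varepsilon_{j\beta}=0$ for $\iota=0,1$ and distinct $\alpha,\beta\in I_m\cup I_{m+1}$;*
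2. *$|8^{-m}\sum_{\alpha\in I_m}\varepsilon_{j\alpha}\varepsilon_{k\alpha}|\le2^{-m}$ for distinct $j,k\in G_{m-1}\cup G_m$.*

*Proof.* Put $\varepsilon_{j\alpha}=(-1)^{\ell_{m,\alpha}(j)}$, where the $\ell_{m,\alpha}:G_m\to\mathbb F_2$ are independent uniformly random affine functions. Item 1 fails only if some $\ell_{m,\alpha}+\ell_{m,\beta}$ is constant on $G_m^0$. This has probability at most $(9\cdot8^m)^22^{-7m}$. Each sum in item 2 consists of independent symmetric signs, so by Hoeffding's inequality [14] item 2 fails with probability at most $2^{14m+5}\exp(-2^{m-1})$. Apply the Borel–Cantelli lemma. ∎

From now on $p=3/2$, $q=3$ and $\ell_p=\ell_p(\mathbb Z)$, with unit vectors $d_l$ and bilinear pairing $\langle x,y\rangle=\sum x_ly_l$. Let $I=\bigcup_{m\ge m_0}I_m$, and put $\sigma_\alpha=(-1)^m$ for $\alpha\in I_m$. On $c_{00}(I)$, with unit vectors $\mathbf e_\alpha$, let $[a,b]=\sum\sigma_\alpha a_\alpha b_\alpha$. Define a symmetric form on the algebraic tensor product $H=\ell_p\otimes c_{00}(I)$ by
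$$T(x\otimes a,y\otimes b)=\langle x,y\rangle[a,b].$$

A *block* $i$ consists of a finite power $A_i$ of $\ell_p$, a linear map $J_i:A_i\to H$ and a positive integer $s_i$. For $\xi=(\xi_j)\in A_i$ and $r=p,q$ we write
$$\|\xi\|_r=\Big\|\sum_j|\xi_j|\Big\|_{\ell_r},\qquad|\xi|_i=\|\xi\|_p/s_i,\qquad|\xi|_i'=s_i\|\xi\|_q.$$

*Blocks of the first kind.* There is one for each $m\ge m_0$. Let $R_m$ be the shift of $\ell_p$ for even $m$, and the change of sign of the zeroth coordinate for odd $m$. For $j\in G_m^\iota$ put
$$S_jx=x\otimes8^{-m/2}\sum_{\alpha\in I_m}\varepsilon_{j\alpha}\mathbf e_\alpha+R_m^\iota x\otimes8^{-(m+1)/2}\sum_{\alpha\in I_{m+1}}\varepsilon_{j\alpha}\mathbf e_\alpha.$$
The block is given by $J\xi=m\sum_{j\in G_m}S_j\xi_j$ and $s=1$.

*Blocks of the second kind.* Call $(a,b)$ a *null pair* if $a,b\in c_{00}(I)$ have integer entries and $[a,a]=[a,b]=[b,b]=0$. Let $(a_k,b_k)_{k\ge1}$ list each null pair infinitely often. The $k$th block is given by $J(\xi_1,\xi_2)=k(\xi_1\otimes a_k+\xi_2\otimes b_k)$ and $s=t_k$.

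We claim that the integers $t_k$ can be chosen so that
$$|T(J_i\xi,J_{i'}\eta)|\le c_{ii'}\big(|\xi|_i|\eta|_{i'}'+|\xi|_i'|\eta|_{i'}\big),\qquad c_{ii'}=c_{i'i}\ge0,\quad\sum_{i,i'}c_{ii'}<\infty.\tag{4.1}$$
For blocks $m,m'$ of the first kind, the left side vanishes if $|m-m'|\ge2$. Otherwise it is at most $3mm'2^{-\max\{m,m'\}}\|\xi\|_p\|\eta\|_q$. This follows from $T(S_jx,S_jy)=0$, Lemma 4.1(2) and Hölder's inequality.

Now let $i$ be the $k$th block of the second kind. Its range is $T$-orthogonal to itself and to the ranges of all but finitely many blocks of the first kind. If $i'$ is one of those finitely many, or an earlier block of the second kind, then
$$|T(J_i\xi,J_{i'}\eta)|\le C_{ii'}\|\xi\|_q\|\eta\|_p=C_{ii'}\frac{s_{i'}}{t_k}|\xi|_i'|\eta|_{i'},$$
with $C_{ii'}$ independent of $t_k$. Choosing $t_k$ with $\sum_{i'}C_{ii'}s_{i'}/t_k\le2^{-k}$ proves the claim.

Let $\mathcal X$ be the $\ell_4$-sum of the spaces $A_i$, normed by $\max\{|\cdot|_i,|\cdot|_i'\}$. It is separable and reflexive. Put $c_i=\sum_{i'}c_{ii'}$ and give $\mathcal X$ the equivalent norm with unit ball $\{\Phi\le1\}$, where
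$$\Phi(\xi)=\sum_i\Big(|\xi(i)|_i^4+(|\xi(i)|_i')^4+c_i|\xi(i)|_i^p+c_i(|\xi(i)|_i')^q\Big).$$
By (4.1) and Young's inequality, the form $\widetilde T(\xi,\eta)=\sum_{i,i'}T(J_i\xi(i),J_{i'}\eta(i'))$ satisfies
$$|\widetilde T(\xi,\eta)|\le\Phi(\xi)+\Phi(\eta).\tag{4.2}$$
Define $E=\mathcal X/\{\xi:\widetilde T(\xi,\cdot)=0\}$. The induced form on $E$ is nondegenerate and has norm at most $2$.

Every $h\in H$ is a finite sum $\sum J_i\xi(i)$, since $2\mathbf e_\alpha=(\mathbf e_\alpha+\mathbf e_\beta)+(\mathbf e_\alpha-\mathbf e_\beta)$ with $\sigma_\beta=-\sigma_\alpha$. The class of $\xi$ depends only on $h$. This identifies $H$ with a dense subspace of $E$, and we call the induced form $T$ as well. The maps $x\mapsto x\otimes a$ are bounded from $\ell_p$ to $E$, and there is $C$ with
$$\|J_i\xi\|_E\le C\max\{|\xi|_i,|\xi|_i'\}\quad\text{for all }i\text{ and }\xi\in A_i.\tag{4.3}$$
The subspace $H_0=c_{00}(\mathbb Z)\otimes c_{00}(I)$ is also dense. By reflexivity and nondegeneracy, a bounded sequence $(x_n)$ is weakly null if $T(x_n,h)\to0$ for all $h\in H_0$.

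**Proposition 4.2.** *The space $E$ has KK, and there is $\zeta\in E\widehat\otimes_\pi E$ with $T(\zeta)=1$ and the following properties. Let $x_n\to x$ and $y_n\to y$ weakly, with $T(x_n-x,y_n-y)\to c$. Then:*

1. *$x_n\otimes y_n\to x\otimes y+c\zeta$ weakly;*
2. *if $x_n,y_n\in B_E$, then $|c|\le4(1-\|x\|)+4(1-\|y\|)$.*

*Moreover, if $(a,a)$ is a null pair and $w_l=d_l\otimes a$, then*

3. *$|L|^{-1}\|\sum_{l\in L}\lambda_l\,w_l\otimes w_l\|_\pi\to0$ as $|L|\to\infty$, uniformly over finite $L\subset\mathbb Z$ and $|\lambda_l|\le1$.*

*Proof. Step 1: the norm.* Lift $(x_n)\subset B_E$ to $(\xi_n)\subset B_{\mathcal X}$ and pass to a subsequence with weak limit $\xi$. The function $\Phi$ is uniformly continuous on bounded sets. It is superadditive on vectors with disjoint supports in $\{\text{blocks}\}\times\mathbb Z$. Approximating $\xi$ by finitely supported vectors therefore gives
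$$\limsup\Phi(\xi_n-\xi)\le1-\Phi(\xi)\le1-\|\xi\|^4\le4(1-\|x\|).$$
The middle inequality holds because all exponents in $\Phi$ are at most $4$. This proves KK and, with (4.2), item 2.

*Step 2: blocks of the second kind.* Let $B$ be a bounded bilinear form on $E$, and put $B_{\alpha\beta}(x,y)=B(x\otimes\mathbf e_\alpha,y\otimes\mathbf e_\beta)$. Averaging over signs gives
$$\sum_{l\le n}|B(z_l,z_l')|\le\|B\|\max_{\lambda_l,\lambda_l'\in\mathbb T}\Big\|\sum_{l\le n}\lambda_lz_l\Big\|\,\Big\|\sum_{l\le n}\lambda_l'z_l'\Big\|.\tag{4.4}$$
Let $(x_l)$ and $(y_l)$ each be disjointly supported in $B_{\ell_p}$, and let $n=t_k^6$. Then $n^{1/p}/t_k=t_kn^{1/q}=\sqrt n$, so (4.3) and (4.4) yield
$$\frac1n\sum_{l\le n}|B(x_l\otimes a_k,y_l\otimes b_k)|\le C^2\|B\|k^{-2}.$$
Each null pair occurs for arbitrarily large $k$. Splitting $L$ into sets of size $t_k^6$ and a remainder proves item 3. A gliding hump argument shows also that $(x,y)\mapsto B(x\otimes a,y\otimes b)$ is wsc for every null pair $(a,b)$.

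For $\alpha\ne\beta$, choose two further indices $\alpha',\beta'$ with $\sigma_{\alpha'}=-\sigma_\alpha$ and $\sigma_{\beta'}=-\sigma_\beta$. Summing over the four null pairs $(\mathbf e_\alpha\pm\mathbf e_{\alpha'},\mathbf e_\beta\pm\mathbf e_{\beta'})$ shows that $B_{\alpha\beta}$ is wsc. Taking $a=b=\mathbf e_\alpha+\mathbf e_{\alpha'}$ then shows that all the forms $\sigma_\alpha B_{\alpha\alpha}$ agree modulo wsc forms.

*Step 3: blocks of the first kind.* Put $B_m=8^{-m}\sum_{\alpha\in I_m}\sigma_\alpha B_{\alpha\alpha}$. Average $B(S_jx,S_jy)$ over $j\in G_m^\iota$. Lemma 4.1(1) and (4.3) give
$$|B_m(x,y)-B_{m+1}(R_m^\iota x,R_m^\iota y)|\le C^2m^{-2}\|B\|\,\|x\|_p\|y\|_p.$$
With $\iota=0$, we see that $B_m$ converges in norm to a form $B_\infty$. We also see that the tensors
$$8^{-m}\sum_{\alpha\in I_m}\sigma_\alpha(d_0\otimes\mathbf e_\alpha)\otimes(d_0\otimes\mathbf e_\alpha)$$
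converge in $E\widehat\otimes_\pi E$ to some $\zeta$, with $B(\zeta)=B_\infty(d_0,d_0)$ and $T(\zeta)=1$.

With $\iota=1$, we see that $B_\infty$ is invariant under the shift and the change of sign. Hence $B_\infty=B(\zeta)\langle\cdot,\cdot\rangle$. The wsc forms are a closed subspace, so by Step 2 each $\sigma_\alpha B_{\alpha\alpha}-B_\infty$ is wsc. Thus every entry $K_{\alpha\beta}$ of $K=B-B(\zeta)T$ is wsc.

*Step 4: $K$ is wsc.* Regard $K$ as a form on $\mathcal X$. Along a subsequence, weakly null sequences of $E$ have weakly null lifts $(\xi_n)$ and $(\eta_n)$. Given $\varepsilon>0$, pass to a further subsequence and write $\xi_n=\xi_n'+\xi_n''+\xi_n'''$. Here $\xi_n'$ is the restriction to a fixed finite set of blocks, the $\xi_n''$ live on pairwise disjoint sets of blocks, and $\|\xi_n'''\|\le\varepsilon$. Decompose $\eta_n$ likewise.

By Step 3, $K(\xi_n',\eta_n')\to0$. The singly primed sequences are weakly null in a copy of $\ell_p$, so we may assume that they have upper $p$-estimates. The doubly primed ones have upper $4$-estimates. As $1/p+1/4<1$, inequality (4.4) shows that the Cesàro means of $|K(\xi_n',\eta_n'')|$, $|K(\xi_n'',\eta_n')|$ and $|K(\xi_n'',\eta_n'')|$ tend to zero. Thus $\liminf|K(\xi_n,\eta_n)|=O(\varepsilon)$. This applies to every subsequence, so $K$ is wsc, which is item 1. ∎

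### 4.2. The proof of Theorem D

Fix four distinct indices $\alpha^\pm,\beta^\pm$ whose signs $\sigma$ are as indicated. Put
$$e_l^\pm=d_l\otimes\mathbf e_{\alpha^\pm},\qquad w_l=d_l\otimes(\mathbf e_{\beta^+}+\mathbf e_{\beta^-}),\qquad w_l'=\tfrac12d_l\otimes(\mathbf e_{\beta^+}-\mathbf e_{\beta^-}).$$
The only nonzero products among these vectors are $T(e_l^\pm,e_l^\pm)=\pm1$ and $T(w_l,w_l')=1$. Let $M$ bound their norms, so that $\|w_l\|_E\ge1/(2M)$, and put $\theta=1/(24(M+2))$. Choose $z_r,z_r'\in H_0\cap B_E$ such that the pairs $(z_r,z_r')$ are dense in $B_E\times B_E$, both for even and for odd $r$.

**The norm.** Fix $r\ge1$. For $n\ge1$, let $e_n$ be $e_n^\pm$ with the sign of $(-1)^r$. Let $W_n$ be the real span of $w_{-n-1},\dots,w_{-n-r}$, with the norm of $E$. Choose a $1/r$-net $(v_{n,s})_{s\le L}$ in its unit sphere, with $v_{n,2}=-v_{n,1}$ and with $L$ depending only on $r$.

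Number the pairs $i=(s,t)\in\{1,\dots,L\}^2$ by distinct positive integers $\bar i$, and write $i^*=(t,s)$. Let $h_i=z_r$ if $s\le t$, and $h_i=z_r'$ otherwise. Define
$$\gamma_{ij}=-T(h_i,h_j)-(-1)^r\mathbf 1_{j\ne i^*},\qquad f_{n,i}=w_{n+\bar i}+\tfrac12\sum_j\gamma_{ij}w_{n+\bar j}'.$$
The matrix $\gamma$ is symmetric, so $T(f_{n,i},f_{n,j})=\gamma_{ij}$. Take $0<\theta_r\le1/(2r)$ with $\theta_r\|h_i+f_{n,i}\|_E\le\theta/r$ for all $n,i$, and put
$$u_{n,i}=e_n+v_{n,s}+\theta_r(h_i+f_{n,i}),\qquad i=(s,t).$$
For all large $n$,
$$T(u_{n,i},u_{n,j})=(-1)^r\big(1-\theta_r^2\mathbf 1_{j\ne i^*}\big).\tag{4.5}$$

As $n\to\infty$, $u_{n,i}\to\theta_rh_i$ weakly. By Proposition 4.2(1) and Mazur's theorem, there is a finite set $\mathcal N_r$ of such large integers for which
$$\operatorname{dist}\big(\theta_r^2\,h_i\otimes h_{i^*}+\mathbb K\zeta,\ \operatorname{co}\{u_{n,i}\otimes u_{n,i^*}:n\in\mathcal N_r\}\big)<\theta_r^2/r\quad\text{for every }i.\tag{4.6}$$
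Choose these sets successively, with $\max\mathcal N_r<\min\mathcal N_{r+1}$. From now on $n$ ranges over their union, so $n$ determines $r$.

Put $U_n=\{u_{n,i}\}_i$ and $U=\bigcup U_n$. Any enumeration of $U$ is weakly null. Let $X$ be $E$ with the equivalent norm whose unit ball is
$$B_X=\overline{\operatorname{aco}}\,(\theta B_E\cup U).$$
The choice of $\theta$ ensures that
$$|T(g,g')|\le\tfrac14\quad\text{for }g,g'\in\theta B_E\cup U,\text{ unless both lie in the same }U_n.\tag{4.7}$$
Hence $T$ and $P(x)=T(x,x)$ have norm one on $X$. Since $|P(u_{n,(1,1)})|=1$, the polynomial $P$ is not wsc. This is item 3.

We treat two spaces $\mathcal E$ together. One is $\mathcal L(X\times X)$, normed by the tensors $x\otimes y$ with $x,y\in B_X$. The other is $\mathcal P(^2X)$, viewed as the symmetric forms and normed by the tensors $x\otimes x$. Since $(-1)^ru_{n,(1,1)}\otimes u_{n,(1,1)}\to\zeta$ weakly, we have $|S(\zeta)|\le\|S\|_{\mathcal E}$ in both cases.

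**Claim 1.** *If $\|S\|_{\mathcal E}=|S(\zeta)|=1$, then $S\in\mathbb TT$.*

Assume $S(\zeta)=1$ and put $K=S-T$, so $K(\zeta)=0$. By (4.5),
$$(-1)^r\operatorname{Re}K(u_{n,i},u_{n,i^*})\le0.$$
This holds for all $i$ in the bilinear case, and for $i=i^*$ in the quadratic case. By (4.6), $(-1)^r\operatorname{Re}K(h_i,h_{i^*})\le O(1/r)$. Take $i=(1,2)$ in the first case and $i=(1,1)$ in the second. Density along both parities gives $\operatorname{Re}K(x,y)=0$ for all $x,y$, respectively $\operatorname{Re}K(x,x)=0$ for all $x$. In either case $K=0$.

**Claim 2.** *Let $x_k\to x$ and $y_k\to y$ weakly in $B_X$, with $T(x_k-x,y_k-y)\to c$ and $\|x\|_X\|y\|_X+|c|\ge1$. Then, along a subsequence, one of the following holds.*

- (α) *Both sequences converge in norm.*
- (β) *We have $x=y=0$ and $|c|=1$, and there are $n_k\to\infty$ and $\omega,\omega'\in\mathbb T$ with $\operatorname{dist}(x_k,\omega\operatorname{co}U_{n_k})\to0$ and $\operatorname{dist}(y_k,\omega'\operatorname{co}U_{n_k})\to0$.*

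After a norm-null perturbation, write
$$x_k=\lambda_kb_k+\sum_{u\in U}\mu_k(u)u,\qquad b_k\in\theta B_E,\quad\lambda_k\ge0,\quad\lambda_k+\|\mu_k\|_1\le1.$$
We may assume that $\lambda_k\to\lambda$, $b_k\to b$ weakly, $\mu_k\to\mu$ pointwise and $\|\mu_k-\mu\|_1\to\nu$. Put $A=1-\nu$ and $\delta=\lambda(1-\|b\|_E/\theta)$. Since $U$ is weakly null,
$$x=\lambda b+\sum_u\mu(u)u,\qquad\lambda+\|\mu\|_1\le A,\qquad\|x\|_X\le A-\delta.$$
Use primes for the corresponding data of $(y_k)$. Proposition 4.2(2), (4.7) and $4\theta^2\le1/4$ give
$$|c|\le\tfrac14(A'\delta+A\delta')+\tfrac12(A\nu'+A'\nu)+\nu\nu'.$$
Also $(A-\delta)(A'-\delta')\le AA'-\frac12(A'\delta+A\delta')$. Adding these estimates,
$$1\le\|x\|_X\|y\|_X+|c|\le1-\tfrac12(A\nu'+A'\nu)-\tfrac14(A'\delta+A\delta').$$
So either $\nu=\nu'=\delta=\delta'=0$, or $\nu=\nu'=1$. In the first case (α) follows from KK for $E$.

In the second case $\lambda=\lambda'=0$ and $\mu=\mu'=0$, so $x=y=0$ and $|c|=1$. Let $m_k(n)$ and $m_k'(n)$ be the masses of $|\mu_k|$ and $|\mu_k'|$ on $U_n$. By (4.7),
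$$|T(x_k,y_k)|\le\tfrac14+\tfrac34\sum_nm_k(n)m_k'(n).$$
Hence there are $n_k$ with $m_k(n_k)\to1$ and $m_k'(n_k)\to1$, and $n_k\to\infty$ because $\mu=0$. By (4.5), the sums of $\mu_k$ and of $\mu_k'$ over $U_{n_k}$ have moduli tending to $1$. Along a subsequence these sums tend to some $\omega,\omega'\in\mathbb T$. By Cauchy–Schwarz, $\|\mu_k-\omega|\mu_k|\|_1\to0$, and similarly for $\mu_k'$. This is (β).

Taking $y_k=x_k$ and $\|x\|_X=1$ in Claim 2 shows that $X$ has KK.

**Proof of item 1.** We verify the hypothesis of Lemma 3.1. Let $\|S\|_{\mathcal E}=1$ and $|S(x_k,y_k)|\to1$, where $x_k,y_k\in B_X$, and $y_k=x_k$ in the quadratic case. Pass to a subsequence for which $x$, $y$ and $c$ exist. By Proposition 4.2(1),
$$1=|S(x,y)+cS(\zeta)|\le\|x\|_X\|y\|_X+|c|.$$
In case (α), $x_k\otimes y_k$ converges in norm to a point of $\mathbb TD(S)$.

In case (β), $|S(\zeta)|=1$, so $\mathbb TD(S)=\mathbb TD(T)$ by Claim 1. It remains to show that, as $n\to\infty$, the tensors $u\otimes u'$ with $u,u'\in\operatorname{co}U_n$ uniformly approach the convex set $(-1)^rD(T)$. In the quadratic case only $u'=u$ is needed.

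In the bilinear case this follows from (4.5) and
$$u_{n,(s,t)}\otimes u_{n,(s',t')}=u_{n,(s,s')}\otimes u_{n,(s',s)}+O(1/r).$$

In the quadratic case write $u=e_n+v+O(1/r)$ with $v\in B_{W_n}$. For each of the $r$ vectors $w_l$ spanning $W_n$, the line $v+\mathbb Rw_l$ meets the unit sphere of $W_n$ at points $v+\kappa_lw_l$ and $v-\kappa_l'w_l$, with $0\le\kappa_l,\kappa_l'\le4M$. The tensor
$$(e_n+v)^{\otimes2}+\kappa_l\kappa_l'\,w_l^{\otimes2}$$
is a convex combination of $(e_n+v+\kappa_lw_l)^{\otimes2}$ and $(e_n+v-\kappa_l'w_l)^{\otimes2}$. Each of these is within $O(1/r)$ of some $u_{n,(s,s)}^{\otimes2}\in(-1)^rD(T)$. Now average over $l$. By Proposition 4.2(3), the average of $\kappa_l\kappa_l'w_l^{\otimes2}$ tends to zero uniformly as $r\to\infty$. This proves item 1.

**Proof of item 2.** Suppose that $x\in B_X$ and $\|T(x,\cdot)\|_{X^*}=1$. The functional $T(x,\cdot)$ tends to zero along $U$ and has modulus at most $1/4$ on $\theta B_E$. Hence $|T(x,u_{n,j})|=1$ for some $n,j$. By (4.5) and (4.7), $|T(g,u_{n,j})|\le1-\theta_r^2$ for every $g\in\theta B_E\cup U$ other than $u_{n,j^*}$. Therefore $x\in\mathbb TU$. This applies to every point where $P$ or the operator $x\mapsto T(x,\cdot)$ attains its norm, and to both entries of every pair where $T$ does.

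Consider
$$y_n=\tfrac12(u_{n,(1,1)}+u_{n,(2,2)})=e_n+O(1/r).$$
These vectors lie in $B_X$, and $|P(y_n)|=1-\theta_r^2/2\to1$. Suppose that $\|y_n-\lambda_nu_{n',i}\|\to0$ along a subsequence, with $\lambda_n\in\mathbb T$ and with $n',i$ depending on $n$. Applying $T(y_n,\cdot)$, we get $n'=n$ eventually from (4.7), and then $\lambda_n\to1$ from (4.5). But $\|y_n-u_{n,i}\|_E\to1$, a contradiction.

Thus the vectors $y_n/\|y_n\|_X$ stay away from $\mathbb TU$ for large $n$, and all three forms of $\mathbf L_{o,o}$ fail. ∎
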